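\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sU}{\mathsf U}
\newcommand{\sR}{\mathsf R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal decay of scattering data for dynamical solitons in 3d}
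\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which data on null infinity are attained by a solution of the three dimensional energy critical wave equation that settles down to the ground state. Kadar constructed such solutions for conormal data with decay rate $q>5$. We show that the exact range is $q\geq0$. If the soliton may drift, neither a rate nor extra regularity is needed: every finite energy radiation field that tends to zero uniformly is attained. We also give necessary and sufficient conditions for convergence to a fixed soliton, for all radial finite energy data and for nonradial data with finite weighted energy.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The focusing quintic wave equation
\begin{equation}\label{eq:main}
\Box\phi:=(-\partial_t^2+\Delta)\phi=-\phi^5,\qquad \phi:\R^{3+1}\to\R,
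\end{equation}
has the static solution $W=(1+|x|^2/3)^{-1/2}$, the ground state. The linearised operator $\Box+V$, $V=5W^4$, has an exponentially growing mode, as well as zero modes generated by the symmetries. In spite of this, Kadar \cite{Kad1} showed that one can prescribe the radiation field of a solution converging to $W$, provided that it is conormal and decays fast enough. The aim of this paper is to find the true condition on the radiation.

\begin{theorem}[Rough form of Theorems \ref{thm:main} and \ref{thm:sharp}]
Let $F(u,\omega)$ be a finite energy radiation field that tends to $0$ uniformly as $u\to\infty$. Then \eqref{eq:main} has a solution that decouples, as $t\to\infty$, into a slowly moving translate of $W$ and the free wave with radiation field $F$. In the scale of spaces used in \cite{Kad1}, one obtains a conormal solution converging to $W$ itself for every decay rate $q\geq0$. This fails for every $q<0$.
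\end{theorem}

\paragraph{Overview of the introduction}
Section \ref{sec:previous} discusses earlier results, Section \ref{sec:theorems} contains the precise statements, and Section \ref{sec:ideas} explains the proof.

\subsection{Previous works and motivation}\label{sec:previous}

\paragraph{Scattering constructions.}
Radiation fields go back to Friedlander, see \cite{Fri}. Nonlinear solutions were constructed from them around black holes in \cite{DHR}, and around the zero solution in \cite{LS}. For \eqref{eq:main}, every global solution that is bounded in the energy space has a radiation field \cite{DKM}. The converse problem near $W$ was treated in \cite{Kad1}, which is the work closest to ours. It assumes \eqref{eq:conormaldata} below with $q>5$ and $N>6$. It also points out that this rate is not optimal, names integrated local energy decay as a missing ingredient, and suggests that conormality should be unnecessary. The sequel \cite{Kad2} constructs multi-solitons from approximate solutions of very high order.

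\paragraph{Dynamics near the ground state.}
Stable and centre-stable manifolds were built in \cite{KS,Bec} under symmetry and in \cite{KNS} in the energy space. The scale of the soliton need not converge: Donninger and Krieger \cite{DK} and Pillai \cite{Pil} constructed radial solutions with prescribed scaling laws. There the radiation is an output of the construction. The relation between scale and radiation in Proposition \ref{prop:scaling} appears as the leading term of the ansatz in \cite{Pil}. Recently, Chen, Holmer and Shen \cite{CHS} proved that a decomposition into one nondegenerate soliton and radiation along a sequence of times extends to all late times, with modulated parameters. They also used the quadratic effect of specially chosen wave packets to move an excited state along its conformal orbit. We know of no earlier result for general data with slow decay, and of no necessary and sufficient condition.

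\subsection{Main theorems}\label{sec:theorems}

Let $\cH=\dot H^1\times L^2(\R^3)$, $r=|x|$ and $u=t-r$. A \emph{solution} of \eqref{eq:main} satisfies $\vec\phi=(\phi,\partial_t\phi)\in C_t\cH$ and $\phi\in L^5_{t,\mathrm{loc}}L^{10}_x$. By \emph{finite energy data} we mean $F\in H^1_{\mathrm{loc}}(\R;L^2(S^2))$ with $\partial_uF\in L^2(\R\times S^2)$. The associated free wave and the first two moments of $F$ are
\[
v_F(t,x)=-\frac1{2\pi}\int_{S^2}\partial_uF(t-x\cdot\omega,\omega)\,d\omega,\qquad
F_0=\frac1{4\pi}\int_{S^2}F\,d\omega,\qquad F_1=\frac1{4\pi}\int_{S^2}\omega F\,d\omega .
\]

\begin{definition}
A solution $\phi$ on $[T,\infty)\times\R^3$ is a \emph{scattering solution} with data $F$ and \emph{centre} $y(t)=o(t)$ if
\[
\norm{\vec\phi(t)-(W(\cdot-y(t)),0)-\vec v_F(t)}_{\cH}\to0\quad\text{as }t\to\infty .
\]
\end{definition}

We write $S=t\partial_t+r\partial_r$, and $\Omega$ for the rotation vector fields. All limits are understood to be finite.

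\begin{theorem}\label{thm:main}
Let $F$ be finite energy data of any size.

a) Assume that $\int_{S^2}\sup_{u>T}|F(u,\omega)|\,d\omega\to0$ as $T\to\infty$. Then there is a scattering solution with data $F$ whose centre satisfies $\dot y(t)\to0$.

b) Assume instead that $\int_1^\infty\int_{S^2}u|\partial_uF|^2\,d\omega\,du<\infty$. A scattering solution with data $F$ and centre $0$ exists if and only if the two limits
\begin{equation}\label{eq:criterion}
F_0(\infty)=\lim_{u\to\infty}F_0(u),\qquad \lim_{T\to\infty}\int_0^T\big(\sqrt3+2F_0(u)-2F_0(\infty)\big)F_1'(u)\,du
\end{equation}
exist.

c) Let $q\geq0$ and $N\geq3$, and assume that
\begin{equation}\label{eq:conormaldata}
\sum_{k+|\beta|\leq N}\int_1^\infty\int_{S^2}\big|u^q(u\partial_u)^k\Omega^\beta F\big|^2\,d\omega\,\frac{du}u<\infty .
\end{equation}
Then there is a scattering solution with data $F$ and centre $0$. For every such solution and all large $u$, the function $\psi=\phi-W$ satisfies $\lim_{r\to\infty}r\psi(u+r,r\omega)=F(u,\omega)$ and
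\begin{equation}\label{eq:conormal}
|\partial_t^kS^j\Omega^\beta\psi|\leq o(1)\,\jp{r}^{-1}u^{-q-k},\qquad j+k+|\beta|\leq N-3,
\end{equation}
where $o(1)\to0$ as $u\to\infty$, uniformly in $x$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $F$ be finite energy data.

a) Assume that $\int_{S^2}\sup_{u>0}|F|\,d\omega<\infty$ and that there is a scattering solution with data $F$ and centre $y$. Then $\int_{S^2}F(t-y(t)\cdot\omega,\omega)\,d\omega$ converges as $t\to\infty$.

b) Assume that $F$ is independent of $\omega$. A radial scattering solution with data $F$ and centre $0$ exists if and only if $\lim_{u\to\infty}F(u)$ exists.
\end{theorem}

\begin{remark}[Decay rates]
Data equal to $\sin\log u$ for large $u$ satisfy \eqref{eq:conormaldata} for all $q<0$ and all $N$. By Theorem \ref{thm:sharp}a), no scattering solution attains them, whatever its centre. So the range $q\geq0$ is exact.
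\end{remark}

\begin{remark}[Drift]
The centre in Theorem \ref{thm:main}a) cannot always be taken to be $0$. For large $u$, let $F=s^{-1/4}(\cos\sqrt s+\omega_1\sin\sqrt s)$ with $s=\log u$. The assumptions of a) and b) both hold, but the first component of $\int_0^TF_0F_1'\,du$ is $\frac1{12}\log\log T+O(1)$.
\end{remark}

\begin{remark}[What is not proved]
We do not treat uniqueness, and we do not extend the polyhomogeneous expansions of \cite{Kad1}. For nonradial data outside the weighted class of Theorem \ref{thm:main}b), we have a sufficient condition and a necessary one, but no characterisation.
\end{remark}

\subsection{Ideas of the proof and outline}\label{sec:ideas}

\paragraph{Energy estimates.}
We write the remainder at each time as a superposition of plane waves, with a profile $g_t(u,\omega)$, and measure the total variation of $t\mapsto g_t(u,\omega)$ in $L^2_{u,\omega}$. A function with finite norm is dominated pointwise by a free wave. This gives the Strichartz estimates, and also the $L^\infty_xL^2_t$ estimates along timelike curves of \cite{BG,Che}. We then prove integrated local energy decay around a moving soliton. As in \cite{KS,Bec}, modulation removes the singularity of the resolvent at zero frequency.

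\paragraph{Zero modes.}
Local energy decay only puts the derivatives of the parameters in $L^2_t$, which does not keep the scale bounded. We therefore integrate the modulation equations, with errors that do not grow with the length of the time interval. If $\mu^2$ is the scale of the soliton, the outcome is, schematically,
\[
\sqrt3\,d\mu\approx2\,dF_0,\qquad dy\approx\frac{32}\pi\,\mu\,dF_1 .
\]
These are nonlinear counterparts of the linear conservation laws in \cite{Kad1}, and they explain \eqref{eq:criterion}. The second one needs the weighted energy, because the momentum has a quadratic part that must be integrated.

\paragraph{Unstable mode.}
We solve backwards from finite times, select the unstable component by a topological argument, and pass to a limit. This scheme is taken from \cite{CMM,MM,Kad1}.

\paragraph{Overview}
Sections \ref{sec:setup} and \ref{sec:energy} introduce the notation and the norms. Section \ref{sec:linear} proves local energy decay, and Section \ref{sec:modulated} applies it to \eqref{eq:main}. Section \ref{sec:laws} derives the laws for the parameters. Section \ref{sec:nonlinear} proves existence and necessity, and Section \ref{sec:conormal} proves conormality.

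\section{Set up and notation}\label{sec:setup}

We fix constants $0<\delta\ll\eta\ll1$. Implicit constants do not depend on them. Time intervals are $I=[t_0,t_*]$ with $t_*\leq\infty$, and a value at $t_*=\infty$ means a limit. Sources defined on $I$ are extended by zero. We write $L^aL^b=L^a_tL^b_x$, and $\jp{\cdot,\cdot}$ for the pairing of $L^2(\R^3)$. The symbols $\norm{\cdot}_2$ and $\iint$ refer to $\R_u\times S^2_\omega$. For a general pair $\vec e=(e,e')$ we do not require $e'=\partial_te$, and we set $\mathbf L\vec e=\partial_t\vec e-(e',\Delta e)$.

We use the standard Cauchy theory of \eqref{eq:main}, see \cite{KM}: local well-posedness, continuation while the $L^5L^{10}$ norm is finite, the small data theory, finite speed of propagation and conservation of momentum.

\subsection{Profiles}

Let $\sR f(s,\omega)=\int_{x\cdot\omega=s}f$ be the Radon transform, and set
\[
\sU g(t,x)=\int_{S^2}g(t-x\cdot\omega,\omega)\,d\omega .
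\]
By the translation representation of Lax and Phillips \cite[Chapter IV]{LP}, $\sU$ is a bijection from $L^2(\R\times S^2)$ onto the finite energy free waves. The \emph{profile} of $\vec f\in\cH$ at time $t$ is the function $g$ for which $\sU g$ has Cauchy data $\vec f$ at time $t$. It satisfies
\begin{equation}\label{eq:iso}
\norm{\vec f}_\cH^2=8\pi^2\norm g_2^2,\qquad P(\vec f):=-\int f'\nabla f=4\pi^2\iint\omega g^2 .
\end{equation}
The profile of $(0,f)$ at time $t$ is
\begin{equation}\label{eq:sourceprofile}
-\frac1{8\pi^2}\partial_u\big(\sR f(t-u,\omega)\big).
\end{equation}
If $g_t$ is the profile of $\vec e(t)$, then $\partial_tg_t$ is the profile of $\mathbf L\vec e(t)$. Data $F$ correspond to $g=-\frac1{2\pi}\partial_uF$.

The advanced solution operator of $\partial_t^2-\Delta$ is
\[
\cA f(t,x)=\int\frac{f(t+|x-x'|,x')}{4\pi|x-x'|}\,dx',
\]
and its transpose $\cA^*$ is the retarded one. On the cone $\cC_T=\{t-r>T\}$, the wave $\sU g$ depends only on $g|_{u>T}$, and $\cA f$ depends only on $f|_{\cC_T}$.

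The Strichartz estimates \cite{GV} read
\begin{equation}\label{eq:strichartz}
\norm{\sU g}_{L^aL^b}\lesssim\norm{|D_u|^{\frac12-\frac1a-\frac3b}g}_2,\qquad \tfrac1a+\tfrac1b\leq\tfrac12,\quad b<\infty .
\end{equation}
By Duhamel's formula and Sobolev embedding, $\cA$ maps $L^1L^2$ to $L^5L^{10}$, and $L^1L^{35/19}$ to $L^5L^7$.

\subsection{Moving solitons}

For $p=(\mu,\ell)\in\R\times\R^3$ close to $(1,0)$, let
\[
W_p(x)=\mu^{-1}W\big(\mu^{-2}(1-\ell\otimes\ell)^{-1/2}x\big),\qquad \vec W_p=(W_p,-\ell\cdot\nabla W_p),\qquad \vec W=(W,0).
\]
Then $W_p(x-t\ell)$ solves \eqref{eq:main}, and
\begin{equation}\label{eq:mass}
P(\vec W_p)=\frac{\mathsf m\,\ell}{\sqrt{1-|\ell|^2}},\qquad \mathsf m=\frac13\int|\nabla W|^2=\frac{\sqrt3\pi^2}4 .
\end{equation}
Applying \eqref{eq:sourceprofile} to the equation of this travelling wave shows that the profile of $\vec W_p$ at time $0$ is
\begin{equation}\label{eq:G}
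G_p(u,\omega)=\frac{\sR(W_p^5)(u,\omega)}{8\pi^2(1-\ell\cdot\omega)} .
\end{equation}
It is even in $u$, and all its derivatives in $(u,p)$ are $O(\jp u^{-3})$. A bar will denote the integral in $u$. From $\int W^5=4\sqrt3\pi$ and the scale invariance of $\int G_p^2\,du$ we get
\begin{equation}\label{eq:Gfacts}
\bar G_p=\frac{\sqrt3}{2\pi}\mu J_\ell,\qquad J_\ell(\omega)=\frac{\sqrt{1-|\ell|^2}}{1-\ell\cdot\omega},\qquad \int_{S^2}J_\ell^2\,d\omega=4\pi,\qquad \int G_p\,\partial_\mu G_p\,du=0 .
\end{equation}

A \emph{path} is a $C^1$ map $(\mu,\ell,y)$ on $I$ with $|\mu-1|+|\ell|+|\dot y|\lesssim\eta$. Given a path, we write
\[
z=x-y(t),\qquad \theta(t)=t-y(t)\cdot\omega,\qquad \vec Q=\vec W_{p(t)}(z),\qquad V_Q=5Q^4 .
\]
Then $Q\sim\jp z^{-1}$, $\frac12\leq\dot\theta\leq2$, and the profile of $\vec Q(t)$ is $G_p(u-\theta)$. Moreover,
\begin{equation}\label{eq:kernels}
\cA(Q^5)+\cA^*(Q^5)\lesssim Q,\qquad \sU\big[\jp{u-\theta(s)}^{-2}\big](t,x)\lesssim\big\langle|t-s|+|x-y(s)|\big\rangle^{-1}\lesssim Q(t,x).
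\end{equation}
For the first bound, use the bi-Lipschitz substitution $x'\mapsto x'-y(t\pm|x-x'|)$. For the second, use polar coordinates on $S^2$ around $x-y(s)$.

\section{Energy estimates and spectral facts}\label{sec:energy}

\subsection{Norms}

Let $\vec e(t)$ and $\vec r(t)$ have profiles $g_t$ and $\gamma_t$. We define
\[
\norm{\vec r}_{\cY(I)}=\Big\lVert\int_I|\gamma_t|\,dt\Big\rVert_2,\qquad
\norm{\vec e}_{\cX(I)}=\norm{g_{t_*}}_2+\norm{\mathbf L\vec e}_{\cY(I)},\qquad
\norm e_{LE}=\norm{\jp z^{-2}e}_{L^2(I\times\R^3)} .
\]
If $t_*=\infty$ and $\mathbf L\vec e\in\cY$, then $g_t$ converges in $L^2$, so $\vec e$ scatters. The norms $\cX$ and $\cY$ do not depend on a path.

\begin{lemma}\label{lem:basic}
The following estimates hold uniformly in the path and in $I$.

a) There is $g^*\geq0$ with $\norm{g^*}_2\leq\norm{\vec e}_\cX$, $|g_t|\leq g^*$ and $|e|\leq\sU g^*$. Furthermore,
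\[
\norm{\vec e}_{L^\infty\cH}+\norm e_{L^5L^{10}\cap L^3L^{18}}+\norm e_{L^\infty_zL^2_t}+\norm e_{LE}+\Big\lVert\iint\jp{u-\theta}^{-2}|g_t|\Big\rVert_{L^2_t\cap L^\infty_t}\lesssim\norm{\vec e}_\cX .
\]
The last term controls the pairings of $e$ and $e'$ with Schwartz functions of $z$.

b) We have $\norm{\vec r}_\cY\lesssim\norm{\vec r}_{L^1\cH}$ and $\norm{(0,f)}_\cY\lesssim\norm{\jp zf}_{L^2L^2}$. If $|\gamma_t|\leq m(t)\jp{u-\theta}^{-2}$, then $\norm{\vec r}_\cY\lesssim\norm m_{L^2}$.

c) If $1\leq i\leq5$ and $|f|\leq\jp z^{i-5}|e_1\cdots e_i|$, then $\norm{(0,f)}_\cY\lesssim\prod_j\norm{\vec e_j}_\cX$.
\end{lemma}

\begin{proof}
a) Take $g^*=|g_{t_*}|+\int_I|\partial_tg_t|\,dt$ and use \eqref{eq:iso} and \eqref{eq:strichartz}. Since $\sU g^*=\int g^*(\theta(t)-z\cdot\omega,\omega)\,d\omega$, Minkowski's inequality gives the $L^\infty_zL^2_t$ bound, which implies the $LE$ bound. The last term is bounded by Young's inequality in the variable $\theta$.

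b) The first and third bounds are the inequalities of Minkowski and Young. If $f$ is supported in $|z|\leq R$, then by \eqref{eq:sourceprofile} its profile is supported in $|u-\theta(t)|\leq R$. For fixed $(u,\omega)$, this is a time interval of length at most $4R$. Cauchy--Schwarz gives $\norm{(0,f)}_\cY\lesssim R^{1/2}\norm f_{L^2L^2}$, and we sum over dyadic shells.

c) Normalise $\norm{\vec e_j}_\cX=1$ and let $h=\sum_j\sU g_j^*$. Then $|f|\lesssim\jp z^{-4}h+h^5$. Split $f$ accordingly and apply a) and b).
\end{proof}

To control the scale, we need slightly more integrability than the energy provides. Set
\[
\norm g_\flat=\int_{S^2}\sup_{u_1<u_2}\Big|\int_{u_1}^{u_2}g\,du\Big|\,d\omega .
\]

\begin{lemma}\label{lem:57free}
We have $\norm{\sU g}_{L^5L^7}\lesssim\norm{|u|^{9/70}g}_2$ and $\norm{\sU g}_{L^5L^7}\lesssim\norm g_2+\norm g_2^{24/35}\norm g_\flat^{11/35}$.
\end{lemma}

\begin{proof}
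By \eqref{eq:strichartz}, $\norm{\sU g}_{L^5L^7}\lesssim\norm{|D_u|^{-9/70}g}_2$. Together with Hardy's inequality, this gives the first bound. It also handles frequencies $\gtrsim1$ in the second. Let $g_\nu$ be the Littlewood--Paley piece of $g$ at a dyadic frequency $\nu\leq1$ in $u$. Integration by parts gives $\norm{\sU g_\nu}_{L^\infty L^\infty}\lesssim\nu\norm g_\flat$, while $\norm{\sU g_\nu}_{L^{24/7}L^{24/5}}\lesssim\nu^{-5/12}\norm g_2$. H\"older's inequality yields $\norm{\sU g_\nu}_{L^5L^7}\lesssim\nu^{1/35}\norm g_2^{24/35}\norm g_\flat^{11/35}$, which is summable.
\end{proof}

\subsection{Spectral properties of $W$}\label{sec:spectral}

Let $Z_0=\partial_\mu W_p|_{p=(1,0)}$ and $Z_j=-\partial_jW$ for $j=1,2,3$. We quote two results.

\begin{enumerate}
\item[(S1)] (\cite{DM}.) The kernel of $\Delta+V$ in $\dot H^1$ is spanned by $Z_0,\dots,Z_3$. Its spectrum on $L^2$ is $(-\infty,0]\cup\{\kappa^2\}$ with $\kappa>0$. The eigenvalue $\kappa^2$ is simple and has a radial Schwartz eigenfunction $Y$, normalised in $L^2$.
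\item[(S2)] (\cite{Agm,Kat}.) Let $\cG=L^2(\jp x^{-4}dx)$, and let $R_0(\lambda)$ be convolution with $e^{-\lambda|x|}/4\pi|x|$. For $\operatorname{Re}\lambda\geq0$, the operator $R_0(\lambda)V$ on $\cG$ is compact, is norm continuous in $\lambda$, and tends to $0$ as $|\lambda|\to\infty$. For $\lambda\in i\R\setminus\{0\}$, the operator $1-R_0(\lambda)V$ is invertible.
\end{enumerate}

Fix $\zeta_0,\dots,\zeta_3\in C_c^\infty(\{|x|<1\})$ with $\jp{Z_j,\zeta_k}=\delta_{jk}$ and $\jp{Y,\zeta_k}=0$. We take $\zeta_0$ radial and the others odd. Along a path, we set
\begin{gather*}
\alpha_j[e]=\jp{e,\zeta_j(z)},\qquad a_\pm[\vec e\,]=\jp{e'\pm\kappa e,Y(z)},\qquad \vec Y=(Y(z),-\kappa Y(z)),\\
\vec\Xi_0=\partial_\mu\vec Q,\qquad \vec\Xi_j=(\partial_{y_j}-\partial_{\ell_j})\vec Q\quad(j=1,2,3).
\end{gather*}
We say that $\vec e$ has \emph{final data} $g$ if $g_{t_*}$ is $g$ plus the profile of $\fa\vec Y(t_*)$ for some $\fa\in\R$. When $t_*=\infty$ we require $\fa=0$.

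\section{Linear theory}\label{sec:linear}

We study the system
\begin{equation}\label{eq:linear}
\mathbf L\vec e=(0,V_Qe)+\sum_{j=0}^3\alpha_j[e]\,\vec\Xi_j+\vec r .
\end{equation}
The finite rank term comes from the modulation equations \eqref{eq:modulation} below.

Let $\cK e$ be the first component of the solution of $\mathbf L\vec f=(0,V_Qe)+\sum\alpha_j[e]\vec\Xi_j$ whose profile vanishes at $t_*$. We view $\cK$ in the coordinates $(t,z)$, so that $LE=L^2(I;\cG)$ for every path. By Lemma \ref{lem:basic}, $\cK$ is bounded from $LE$ to $L^\infty_zL^2_t$. Let $\cK_0$ be this operator for the constant path $(1,0,0)$ on $I=\R$.

\subsection{Zero modes}

\begin{lemma}\label{lem:model}
For $e\in L^2(\R;\cG)$ and $t_0\in\R$,
\[
\norm{e-\jp{e,Y}Y}_{L^2((t_0,\infty);\cG)}\lesssim\norm{(1-\cK_0)e}_{L^2((t_0,\infty);\cG)} .
\]
\end{lemma}

\begin{proof}
For the constant path, $\vec\Xi_0=(Z_0,0)$ and $\vec\Xi_j=(Z_j,-Z_j)$. Under the transform $e\mapsto\int \exp(\lambda t)e(t)\,dt$, the operator $1-\cK_0$ therefore becomes multiplication by
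\[
M(\lambda)=1-R_0(\lambda)V+\lambda R_0(\lambda)Z_0\,\alpha_0+(1+\lambda)\sum_{j\geq1}R_0(\lambda)Z_j\,\alpha_j .
\]
Since $(1-R_0(\lambda)V)Z_j=\lambda^2R_0(\lambda)Z_j$, for $\lambda\neq0$ we can factorise
\[
M(\lambda)=\big(1-R_0(\lambda)V\big)\Big(1+\lambda^{-1}Z_0\,\alpha_0+(\lambda^{-1}+\lambda^{-2})\sum_{j\geq1}Z_j\,\alpha_j\Big).
\]
The second factor fixes $Y$. It is invertible for $\operatorname{Re}\lambda\geq0$, because $\lambda+1$ and $\lambda^2+\lambda+1$ do not vanish there. The first factor is invertible on $i\R\setminus\{0\}$ by (S2). For $\operatorname{Re}\lambda>0$ its inverse is $1+(\lambda^2-\Delta-V)^{-1}V$. By (S1), the only singularity of this inverse is a simple pole at $\kappa$, whose residue has range spanned by $Y$. Also $M(\lambda)\to1$ as $|\lambda|\to\infty$.

It remains to consider $\lambda=0$. Let $\varphi(s)=(1-\exp(-s))/s$. Both $\varphi$ and $\varphi'$ are bounded on $\operatorname{Re}s\geq0$. From $\lambda^2R_0(\lambda)Z_j=(R_0(0)-R_0(\lambda))VZ_j$ we obtain
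\begin{align*}
\lambda R_0(\lambda)Z_0&=\frac1{4\pi}\int\varphi(\lambda|x-x'|)\,VZ_0(x')\,dx',\\
R_0(\lambda)Z_j&=-\frac1{4\pi}\int\varphi'(\lambda|x-x'|)\frac{(x-x')_j}{|x-x'|}W^5(x')\,dx'\qquad(j\geq1).
\end{align*}
As $\lambda\to0$, these converge in $\cG$ to $\sqrt3$ and to $E_j=\frac1{8\pi}\partial_j(|x|*W^5)$. Thus $M$ is continuous at $0$, and $M(0)$ is a compact perturbation of the identity.

Suppose that $M(0)e=0$. Pair with $VZ_k$, which annihilates the range of $1-R_0(0)V$. We have $\jp{VZ_0,1}=4\sqrt3\pi$, and $\jp{VZ_k,E_j}=\frac13\delta_{jk}\int W^6$ for $j,k\geq1$. The mixed pairings vanish by parity. Hence all $\alpha_j[e]$ vanish. Then $e=R_0(0)Ve\in\dot H^1$ is a combination of the $Z_j$, so $e=0$. Thus $M(0)$ is invertible.

We have shown that $(1-Y\jp{\cdot,Y})M(\lambda)^{-1}$ is bounded and continuous on $\operatorname{Re}\lambda\geq0$ and holomorphic inside. By Plancherel and Paley--Wiener, it defines a bounded operator on $L^2(\R;\cG)$ whose output on $t>t_0$ depends only on the input on $t>t_0$.
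\end{proof}

\subsection{Local energy decay}

\begin{prop}\label{prop:linear}
Let $\vec e\in\cX(I)$ solve \eqref{eq:linear} with final data $g$. If $\eta$ is small, then for $t\in I$,
\[
\norm{\vec e}_{\cX[t,t_*]}\lesssim\norm g_2+\norm{\vec r}_{\cY(I)}+\exp\big(-\tfrac\kappa2(t-t_0)\big)\,|a_-[\vec e\,](t_0)| .
\]
\end{prop}

\begin{proof}
Write $D=\norm g_2+\norm{\vec r}_\cY$. By Lemma \ref{lem:basic}b),
\begin{equation}\label{eq:XbyLE}
\norm{\vec e}_\cX\lesssim D+|\fa|+\norm e_{LE}.
\end{equation}

\emph{Step 1: freezing the path.} We claim that $\norm{\cK-\cK_0}_{LE\to LE}\to0$ as $\eta\to0$, uniformly in the path and in $I$. By Lemma \ref{lem:basic}, restricting the input and the output of either operator to $|z|\leq R$ changes it by $O(R^{-1/2})$. The potential term of $\cK$ is
\[
\int_t^{t_*}\frac{\sin((s-t)|\nabla|)}{|\nabla|}\exp\big((y(t)-y(s))\cdot\nabla\big)\big(5W_{p(s)}^4e(s)\big)\,ds .
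\]
After the restriction, only $s-t\leq4R$ contributes, by Huygens' principle. Dropping the translation changes the Fourier multiplier by at most $|y(t)-y(s)|\lesssim R\eta$, and $5W_p^4=V+O(\eta)$. The finite rank terms are
\[
-\int_t^{t_*}\alpha_j[e](s)\int_{S^2}\gamma_{j,p(s)}\big(\theta(t)-\theta(s)-z\cdot\omega,\omega\big)\,d\omega\,ds,
\]
where $\gamma_{0,p}=\partial_\mu G_p$ and $\gamma_{j,p}=(\omega_j\partial_u-\partial_{\ell_j})G_p$. Since $\theta(t)-\theta(s)=(t-s)(1+O(\eta))$, their kernels differ from the frozen ones by $O_R(\eta\jp{t-s}^{-2})$ for $|z|\leq R$. Altogether $\norm{\cK-\cK_0}\lesssim R^{-1/2}+C_R\eta$, which proves the claim.

Now $\norm{e-\cK e}_{LE}\lesssim D+|\fa|$. Extend $e$ by zero and apply Lemma \ref{lem:model} to get
\begin{equation}\label{eq:LEbyY}
\norm e_{LE}\lesssim D+|\fa|+\norm{\jp{e,Y(z)}}_{L^2(I)} .
\end{equation}

\emph{Step 2: exponential modes.} Let $\vec e_0$ solve $\mathbf L\vec e_0=\vec r$ with profile $g$ at $t_*$, so that $\norm{\vec e_0}_\cX=D$. Put $a_\pm=a_\pm[\vec e-\vec e_0]$. As $\jp{Z_j,Y}=0$, we have $a_\pm[\vec\Xi_j]=O(\eta)$. Differentiating and using Lemma \ref{lem:basic}a), we find
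\begin{equation}\label{eq:aode}
\norm{\dot a_\pm\mp\kappa a_\pm}_{L^2(I)}\lesssim D+\eta\norm{\vec e}_\cX .
\end{equation}
If $t_*<\infty$, then $a_+(t_*)=0$ and $a_-(t_*)=-2\kappa\fa$. If $t_*=\infty$, then $a_+$ is bounded. Integrating $a_+$ from $t_*$ and $a_-$ from $t_0$ gives
\[
|\fa|+\norm{a_\pm}_{L^2(I)}\lesssim|a_-(t_0)|+D+\eta\norm{\vec e}_\cX .
\]
Since $2\kappa\jp{e-e_0,Y(z)}=a_+-a_-$, the bounds \eqref{eq:XbyLE} and \eqref{eq:LEbyY} yield $\norm{\vec e}_\cX\lesssim D+|a_-(t_0)|$.

The same estimate holds on each $[t,t_*]$. Inserting it in \eqref{eq:aode} gives
\[
|a_-(t+1)|\leq(\exp(-\kappa)+C\eta)|a_-(t)|+CD .
\]
Iteration proves the proposition.
\end{proof}

\section{Modulated solutions}\label{sec:modulated}

Given a solution $\phi$, we write $\vec w=\vec\phi-\vec Q$ and let the parameters solve the ordinary differential equations
\begin{equation}\label{eq:modulation}
\dot\mu=-\alpha_0[w],\qquad \dot y_j=\ell_j-\alpha_j[w],\qquad \dot\ell_j=\alpha_j[w].
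\end{equation}
Then $\vec w$ solves \eqref{eq:linear} with $\vec r=(0,\cN)$, where
\[
\cN=(Q+w)^5-Q^5-V_Qw,\qquad |\cN|\lesssim Q^3w^2+|w|^5 .
\]
We set $a=a_-[\vec w]$ and $m=|\dot\mu|+|\dot\ell|+|\dot y-\ell|$. By Lemma \ref{lem:basic}, $\norm m_{L^2\cap L^\infty}\lesssim\norm{\vec w}_\cX$. From now on, $g_t$ is the profile of $\vec w(t)$.

\begin{definition}
A \emph{modulated solution} on $I$ is a solution of \eqref{eq:main} and \eqref{eq:modulation} with $\ell(t_*)=0$ such that $|\mu-1|$, $|\ell|$ and $\norm{\vec w}_{\cX(I)}$ are at most $\eta$. Its final data $g$ are those of $\vec w$. It has \emph{size} $\epsilon\lesssim1$ if $\norm{\vec w}_{\cX(I)}+\norm g_2\lesssim\epsilon$.
\end{definition}

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
There is $c>0$ such that every modulated solution satisfies
\[
\norm{\vec w}_{\cX[t,t_*]}\lesssim\norm g_2+e^{-c(t-t_0)}|a(t_0)|,\qquad |\dot a+\kappa a|\lesssim\eta\norm{\vec w(t)}_\cH .
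\]
\end{lemma}

\begin{proof}
Let $A(t)=\norm{\vec w}_{\cX[t,t_*]}$. By Lemma \ref{lem:basic}c), $\norm{(0,\cN)}_{\cY[t,t_*]}\lesssim A(t)^2\leq\eta A(t)$. Proposition \ref{prop:linear} gives $A(t_0)\lesssim\norm g_2+|a(t_0)|$. For a large fixed $L$, it also gives $A(t+L)\leq C\norm g_2+\frac12A(t)$. This implies the first bound. The second is the computation behind \eqref{eq:aode}, together with $|\jp{\cN,Y(z)}|\lesssim\norm w_{L^6}^2$.
\end{proof}

For a solution of size $\epsilon$ we have $|\fa|\lesssim\epsilon$. The profile of $\vec Y$ is a Schwartz function of $u-\theta$. Hence replacing $g_{t_*}$ by $g$ costs only $O(\epsilon)$ in the integral estimates below.

\begin{lemma}\label{lem:57}
A modulated solution of size $\epsilon$ satisfies
\begin{gather}
|w|\leq|\sU g_{t_*}|+CQ+C\cA(|w|^5),\label{eq:pointwise}\\
\int_I\int Q|w|^5\lesssim\norm w_{L^5L^7}^5\lesssim\epsilon^3+\norm{\sU g}_{L^5L^7}^5 .\label{eq:quintic}
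\end{gather}
If $t_*=\infty$, then $\phi=\sU g+\cA(\phi^5)$.
\end{lemma}

\begin{proof}
For finite $s\in I$ and $t\leq s$, Duhamel's formula reads
\[
\phi=\sU g_s+\sU[G_{p(s)}(u-\theta(s))]+\cA(1_{t<s}\phi^5).
\]
Let $s\to t_*$ and use \eqref{eq:kernels}. This gives \eqref{eq:pointwise} and the last claim.

In \eqref{eq:pointwise} we may replace $CQ$ by $\min(|w|,CQ)\lesssim|w|^{3/5}Q^{2/5}$. The $L^5L^7$ norm of this function is at most $C\norm w_{L^3L^{18}}^{3/5}\norm Q_{L^\infty L^{84/23}}^{2/5}\lesssim\epsilon^{3/5}$. The positive operator $f\mapsto C\cA(w^4f)$ has norm $O(\eta^4)$ on both $L^5L^{10}$ and $L^5L^7$. Iterating the inequality therefore bounds $|w|$ by a Neumann series that converges in $L^5L^7$. Finally, $Q\in L^\infty L^{7/2}$.
\end{proof}

\subsection{Localisation to cones}

The next lemma changes the data for $u\leq T$ without changing the solution in $\cC_T$. It serves both to reduce to small data and to convert decay of the data into decay of the solution.

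\begin{lemma}\label{lem:glue}
Let $\phi$ be a solution on $I$, and let $\tilde g\in L^2$ be supported in $u\leq T$. Assume that the $L^5L^{10}$ norms of $\sU\tilde g$ on $I\times\R^3$ and of $\phi$ on $(I\times\R^3)\setminus\cC_T$ are below a small absolute constant. Then there is a solution $\phi+\sU\tilde g+\xi$ on $I$, equal to $\phi$ in $\cC_T$, such that the profile of $\vec\xi$ vanishes at $t_*$ and
\[
\norm{\vec\xi}_{\cX[t,t_*]}\lesssim\norm{\sU\tilde g}_{L^5([t,t_*];L^{10})} .
\]
\end{lemma}

\begin{proof}
The map $\xi\mapsto\cA((\phi+\sU\tilde g+\xi)^5-\phi^5)$ is a contraction on a small ball of $L^5L^{10}$ functions vanishing in $\cC_T$. On each $[t,t_*]$, the $L^1L^2$ norm of the source is at most a small multiple of $\norm{\sU\tilde g+\xi}_{L^5L^{10}}$. Now use Lemma \ref{lem:basic}b).
\end{proof}

\begin{cor}\label{cor:localise}
Let $\phi$ be a modulated solution of size $\delta$. Let $T\in I$ be large, and assume that $|y(t)|\leq t/4$ on $[T,t_*]$. Let $|g^T|\leq|g|$, with $g^T=g$ for $u>T/2$. Then there is a modulated solution $\phi^T$ on $[T,t_*]$, with the same path and with final data $g^T$, that equals $\phi$ in $\cC_{T/2}$. It satisfies
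\begin{gather}
\norm{\vec w^T}_{\cX[t,t_*]}\lesssim\norm{g^T}_2+\delta e^{-c(t-T)},\label{eq:localised}\\
\norm{g_t-g}_2\lesssim\norm{g^T}_2+\delta e^{-c(t-T)}+\norm{\sU(g-g^T)}_{L^5([t,\infty);L^{10})} .\label{eq:tight}
\end{gather}
\end{cor}

\begin{proof}
For $t\geq T$, we have $|z|\geq t/4$ outside $\cC_{T/2}$. So the $L^5L^{10}$ norm of $\phi$ there is $O(\delta+T^{-1/2})$. Apply Lemma \ref{lem:glue} with $\tilde g=g^T-g$. The functions $\zeta_j(z)$ are supported inside the cone, so \eqref{eq:modulation} still holds. The new solution has size $\delta$. Lemma \ref{lem:apriori} gives \eqref{eq:localised}, and \eqref{eq:tight} follows from the bound on $\xi$.
\end{proof}

\section{Laws for the parameters}\label{sec:laws}

In this section, $\phi$ is a modulated solution of size $\epsilon$, and $t_1\in I$ is finite. We write
\[
[f]=f(t_1)-f(t_0),\qquad \cD=\{(u,\omega):\theta(t_0)<u<\theta(t_1)\}.
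\]
On $\cD$, we define $t_u$ by $\theta(t_u)=u$.

\subsection{Momentum}

By \eqref{eq:iso},
\begin{equation}\label{eq:Pi}
\Pi:=P(\vec\phi)-P(\vec w)=P(\vec Q)+\Pi_1,\qquad \Pi_1=8\pi^2\iint\omega\,G_p(u-\theta)\,g_t .
\end{equation}

\begin{lemma}\label{lem:momentum}
We have $\norm{\Pi_1}_{L^2\cap L^\infty}\lesssim\epsilon$, $\operatorname{Var}_I\Pi\lesssim\epsilon^2$ and $|\ell|\lesssim\epsilon$. If $t_*=\infty$, then $\Pi(t_*)=0$. If $|\Pi(t_*)|\lesssim\epsilon^2$, then
\begin{equation}\label{eq:ellL2}
\norm\ell_{L^2(t_0,t_1)}\lesssim\epsilon+(t_1-t_0)^{1/2}\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\Pi_1$ is Lemma \ref{lem:basic}a). Since $|g_t|\leq g^*$, we also have $\Pi_1\to0$ if $t_*=\infty$. The momentum $P(\vec\phi)$ is conserved, so $|\dot\Pi|\leq8\pi^2\iint g^*|\partial_tg_t|$, which integrates to $O(\epsilon^2)$. The remaining claims follow from \eqref{eq:mass} and $\ell(t_*)=0$.
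\end{proof}

\subsection{An averaging identity}

Let $k_p(u,\omega)$ be even in $u$, with all derivatives in $(u,p)$ of size $O(\jp u^{-3})$. Define
\begin{gather*}
\check k(t,x)=\int_{S^2}k_{p(t)}(z\cdot\omega,\omega)\,d\omega,\qquad
b_s(u,\omega)=\int_{t_0}^{\min(s,t_1)}(1-\ell\cdot\omega)k_p(u-\theta,\omega)\,dt,\\
\Theta(s,x)=-\sU(\partial_ub_s)(s,x).
\end{gather*}

\begin{lemma}\label{lem:average}
We have $|\Theta|\lesssim(1+\norm m_{L^1(t_0,t_1)})Q$. With a constant independent of $t_1-t_0$,
\begin{multline}\label{eq:average}
\int_{t_0}^{t_1}\Big(\iint(1-\ell\cdot\omega)k_p(u-\theta)g_t-\frac1{8\pi^2}\jp{V_Qw,\check k}\Big)dt
=\iint_\cD\bar k_{p(t_u)}\,g\\
+\int_{t_0}^{t_1}\Big(\frac12\int_{S^2}\bar k_p\,\frac d{dt}\bar G_p\,d\omega+(\dot y-\ell)\cdot\iint\omega k_pG_p\Big)dt
+\frac1{8\pi^2}\int_I\jp{\Theta,\cN}\,dt+O(\epsilon).
\end{multline}
\end{lemma}

\begin{proof}
Let $f=V_Qw+\cN$ and
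\[
d_s=\big(\dot\mu\,\partial_\mu+\dot\ell\cdot\partial_\ell+(\dot y-\ell)\cdot\omega\,\partial_u\big)G_p(u-\theta),
\]
evaluated at time $s$. Then $|d_s|\lesssim m(s)\jp{u-\theta(s)}^{-3}$. By \eqref{eq:sourceprofile},
\[
g_t=g_{t_*}+\int_t^{t_*}\Big(d_s+\frac1{8\pi^2}\partial_u\big(\sR f(s)(s-u,\omega)\big)\Big)ds .
\]
By Fubini's theorem, the first term on the left of \eqref{eq:average} equals
\begin{equation}\label{eq:three}
\iint b_{t_1}g_{t_*}+\int_I\iint b_sd_s\,ds+\frac1{8\pi^2}\int_I\jp{\Theta,f}\,ds .
\end{equation}
Errors will be measured by
\[
\varrho=\jp{u-\theta(t_0)}^{-2}+\jp{u-\theta(t_1)}^{-2}+\int_{t_0}^{t_1}m(t)\jp{u-\theta(t)}^{-2}dt .
\]
We have $\norm\varrho_2\lesssim1$, and $\sU\varrho\lesssim(1+\norm m_{L^1(t_0,t_1)})Q$ by \eqref{eq:kernels}.

\emph{Third term.} We have $\frac d{dt}k_p(u-\theta)=-(1-\ell\cdot\omega)\partial_uk_p+O(m\jp{u-\theta}^{-3})$. Therefore
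\[
\Theta=1_{s<t_1}\check k+O(\sU\varrho).
\]
This proves the bound on $\Theta$. The error contributes $\int_I\jp{V_Q|w|,\sU\varrho}\lesssim\norm w_{LE}\norm{\sU\varrho}_{LE}\lesssim\epsilon$ to the term with $V_Qw$.

\emph{First term.} Let $B_p=\int_u^\infty k_p\,du'$. The function $B_p^0=B_p-\bar k_p1_{u<0}$ and its $p$-derivatives are $O(\jp u^{-2})$. As a function of $t$, $B_p^0(u-\theta)$ jumps by $-\bar k_{p(t_u)}$ at $t_u$. Elsewhere its derivative is $(1-\ell\cdot\omega)k_p+O(m\jp{u-\theta}^{-2})$. Hence, for $s\leq t_1$,
\begin{equation}\label{eq:b}
b_s=B^0_{p(s)}(u-\theta(s))+\bar k_{p(t_u)}1_{\theta(t_0)<u<\theta(s)}+O(\varrho).
\end{equation}
In particular $b_{t_1}=\bar k_{p(t_u)}1_\cD+O(\varrho)$. This gives the first term on the right of \eqref{eq:average}, up to $O(\epsilon)$.

\emph{Second term.} By \eqref{eq:b} and $s-t_u\leq2|u-\theta(s)|$,
\[
\big|b_s-1_{s<t_1}B_{p(s)}(u-\theta(s))\big|\lesssim\varrho+1_{u<\theta(t_0)}+1_{s>t_1}1_{u<\theta(t_1)}+\int_{s-2|u-\theta(s)|}^sm .
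\]
Integrate this against $|d_s|$. The first error gives $O(\norm m_{L^2})$ by Lemma \ref{lem:basic}b). The next two give at most $C\int m(s)\jp{s-t_i}^{-2}ds$ with $i=0,1$. The last gives at most $C\norm m_{L^2}^2\int|u|\jp u^{-3}du$. All of these are $O(\epsilon)$.

It remains to compute $\iint B_pd_s$. The function $B_p-\frac12\bar k_p$ is odd and $\partial_pG_p$ is even, so $\int B_p\,\partial_pG_p\,du=\frac12\bar k_p\,\partial_p\bar G_p$. Finally, $\int B_p\,\partial_uG_p\,du=\int k_pG_p\,du$.
\end{proof}

\subsection{Scaling}

\begin{prop}\label{prop:scaling}
Let $\mathfrak Q=\int_{t_0}^{t_1}\jp{Q^5,\cA(|w|^5)}\,dt$. Then $\mathfrak Q\lesssim\epsilon^3+\norm{\sU g}_{L^5L^7}^5$ and
\[
\Big|\sqrt3\,[\mu]+\iint_\cD g\Big|\lesssim\epsilon+\epsilon\min\big(\norm g_\flat,\norm\ell_{L^2(t_0,t_1)}\big)+\mathfrak Q .
\]
\end{prop}

\begin{proof}
The bound on $\mathfrak Q$ follows from \eqref{eq:kernels} and \eqref{eq:quintic}.

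Take $k_p=\partial_\mu G_p$. Then $\check k=\partial_\mu Q$, and $8\pi^2(1-\ell\cdot\omega)k_p=\sR(5W_p^4\partial_\mu W_p)$ by \eqref{eq:G}. So the left side of \eqref{eq:average} vanishes. By \eqref{eq:sourceprofile}, $\Theta=\cA^*(1_{[t_0,t_1]}V_Q\partial_\mu Q)$. Hence $|\Theta|\lesssim Q$ and $\int_I\jp{|\Theta|,|\cN|}\lesssim\epsilon^2+\mathfrak Q$.

By \eqref{eq:Gfacts}, the term with $\dot y-\ell$ vanishes, and $\int_{S^2}J_\ell\frac d{dt}(\mu J_\ell)\,d\omega=4\pi\dot\mu$. Dividing \eqref{eq:average} by $\sqrt3/2\pi$, we obtain
\[
\Big|\sqrt3\,[\mu]+\iint_\cD J_{\ell(t_u)}\,g\Big|\lesssim\epsilon+\mathfrak Q .
\]
Replacing $J$ by $1$ costs $O(\epsilon\norm\ell_{L^2(t_0,t_1)})$.

For the other bound, define $\tilde\ell$ by $P(\vec W_{1,\tilde\ell})=\Pi$. By Lemma \ref{lem:momentum},
\[
\norm{\ell-\tilde\ell}_{L^2}+\sup|\tilde\ell|+\operatorname{Var}\tilde\ell\lesssim\epsilon .
\]
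Replacing $J_\ell$ by $J_{\tilde\ell}$ costs $O(\epsilon^2)$. Replacing $J_{\tilde\ell}$ by $1$ then costs $O(\epsilon\norm g_\flat)$, by an integration by parts in $u$.
\end{proof}

\subsection{Translation}

\begin{prop}\label{prop:translation}
Assume that $|\Pi(t_*)|\lesssim\epsilon^2$ and $(t_1-t_0)\epsilon^2\lesssim1$. Then
\[
\Big|\mathsf m\,[y]+4\sqrt3\pi\,\mu(t_0)\iint_\cD\omega g\Big|\lesssim\epsilon+(t_1-t_0)\epsilon^2+\norm{\sU g}_{L^5L^7}^5 .
\]
\end{prop}

\begin{proof}
We write $\approx$ for equality up to the right side, and integrate over $[t_0,t_1]$ unless stated otherwise. By \eqref{eq:ellL2}, $\norm\ell_{L^2}\lesssim\epsilon$. Also $\norm m_{L^1}+\iint_\cD|g|\lesssim(t_1-t_0)^{1/2}\epsilon\lesssim1$.

Apply Lemma \ref{lem:average} to the components of $k_p=\omega G_p/(1-\ell\cdot\omega)$. The first term in \eqref{eq:average} is $\frac1{8\pi^2}\int\Pi_1$. The others are as follows.
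\begin{itemize}
\item By parity, $\check k=0$ when $\ell=0$. Hence $\check k=O(|\ell|)$ and $\int\jp{V_Qw,\check k}\approx0$.
\item Since $|\Theta|\lesssim Q$, \eqref{eq:quintic} gives $\int_I\jp{\Theta,\cN}\approx0$.
\item We have $\bar k_p=\frac{\sqrt3}{2\pi}\mu\omega+O(|\ell|)$. Hence $\iint_\cD\bar k_{p(t_u)}g\approx\frac{\sqrt3}{2\pi}\mu(t_0)\iint_\cD\omega g$.
\item We have $\int_{S^2}\bar k_p\frac d{dt}\bar G_p\,d\omega=\pi^{-1}\frac d{dt}(\mu^2\ell)+O(m|\ell|)$, which integrates to $O(\epsilon)$.
\item By \eqref{eq:iso}, $\iint\omega\otimes k_p\,G_p=\frac{\mathsf m}{8\pi^2}\mathrm{Id}+O(|\ell|)$.
\end{itemize}
Therefore
\[
\int\Pi_1\approx4\sqrt3\pi\,\mu(t_0)\iint_\cD\omega g+\mathsf m\int(\dot y-\ell).
\]
On the other hand, \eqref{eq:Pi} and $|\Pi|\lesssim\epsilon^2$ give $\int\Pi_1\approx-\mathsf m\int\ell$.
\end{proof}

We now sum these laws over dyadic intervals.

\begin{cor}\label{cor:dyadic}
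Let $\phi$ be a modulated solution of size $\delta$ whose final data $g=-\frac1{2\pi}\partial_uF$ are supported in $u>0$, with $\iint ug^2\leq1$. If $t_*<\infty$, assume that $g=0$ for $u>t_*/2$. If $t_*=\infty$, assume that $\mu(t_*)$ exists. Let $t\geq2t_0$ be large, and assume that $|y|\leq1$ on $[t,t_*]$. Then $F_0(t_*)$ exists. With $\hat\mu=\mu(t_*)+\frac2{\sqrt3}(F_0-F_0(t_*))$, we have for all finite $t'\in[t,t_*]$
\[
|\mu(t)-\hat\mu(t)|\lesssim t^{-1/2},\qquad
\Big|y(t')-y(t)-\frac{32}\pi\int_t^{t'}\hat\mu F_1'\,du\Big|\lesssim t^{-1/2}+\iint_{u>t/4}ug^2 .
\]
\end{cor}

\begin{proof}
As $|\dot y|\lesssim\eta$, we can apply Corollary \ref{cor:localise} with $T=t/2$ and $g^T=g1_{u>t/4}$. On $[t,t_*]$, the solution $\phi^T$ has size
\[
\epsilon=\norm{g^T}_2+t^{-1}\lesssim t^{-1/2}.
\]
By Lemma \ref{lem:57free}, $\norm{\sU g^T}_{L^5L^7}^5\lesssim t^{-13/7}$. If $t_*<\infty$, then $\Pi(t_*)=\Pi_1(t_*)$. The contribution of $\vec Y$ to this quantity vanishes by radial symmetry, and that of $g^T$ is $O(t_*^{-5/2})$. So $|\Pi(t_*)|\lesssim\epsilon^2$ in all cases.

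First let $t'\leq2t$, and apply Propositions \ref{prop:scaling} and \ref{prop:translation} on $[t,t']$. Since $|y|\leq1$, replacing $\cD$ by $\{t<u<t'\}$ costs $O(\epsilon)$. We get
\[
\sqrt3\,[\mu]=2[F_0]+O(t^{-1/2}),\qquad [y]=\frac{32}\pi\mu(t)[F_1]+O(t^{-1/2}+t\epsilon^2).
\]
Summing the first identity over dyadic intervals proves the claims about $F_0$ and $\mu$. The variations of $F_0$ and $F_1$ on $[t,2t]$ are $O(t^{1/2}\epsilon)$. So we may replace $\mu(t)[F_1]$ by $\int_t^{t'}\hat\mu F_1'$ in the second identity. We then sum it in the same way.
\end{proof}

\section{Nonlinear part}\label{sec:nonlinear}

We first prove existence in cases a) and b) of Theorem \ref{thm:main}. In case b) we normalise $F_0(\infty)=0$. Let $g=-\frac1{2\pi}1_{u>T_0}\partial_uF$, with $T_0>0$ so large that $\norm g_2\leq\delta$. We also require $\norm g_\flat\leq\delta$ in case a), and $\iint ug^2\leq1$ in case b).

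\subsection{Unstable mode}

\begin{lemma}\label{lem:shooting}
There is $t_0\geq0$ such that for all large $n$ there is a modulated solution on $[t_0,2n]$, of size $\delta$, with final data $g_n=g1_{u<n}$. The points $y(t_0)$ are bounded, and $\mu(t)\to1$ as $t\to\infty$, uniformly in $n\geq t/2$. In case b), also $y(t)\to0$ uniformly.
\end{lemma}

\begin{proof}
Let $t_*=2n$. Put $\mu_*=1$ in case a), and $\mu_*=1+\frac2{\sqrt3}F_0(n)$ in case b). For $a_*\in[-\delta,\delta]$ and $y_*\in\R^3$, solve \eqref{eq:main} and \eqref{eq:modulation} backwards from $(\mu,\ell,y)(t_*)=(\mu_*,0,y_*)$ with final data $g_n$. Here $\fa=O(\delta)$ is fixed by $a(t_*)=a_*$.

Let $\tau\geq0$ be the smallest time such that the solution exists on $(\tau,t_*]$ and satisfies $|a|\leq\delta$ and $|\mu-1|<\eta$ there. By Lemmas \ref{lem:apriori} and \ref{lem:momentum} and a continuity argument,
\[
\norm{\vec w}_{\cX[\tau,t_*]}+\sup|\ell|\lesssim\delta .
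\]
In particular the solution extends past $\tau$. Thus $\tau=0$, or $|a(\tau)|=\delta$, or $|\mu(\tau)-1|=\eta$. By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:transverse}
a\dot a\leq-(\kappa-C\eta)\delta^2<0\qquad\text{whenever }|a|=\delta .
\end{equation}
In particular, $\tau=t_*$ if $a_*=\pm\delta$.

\emph{Case a).} Proposition \ref{prop:scaling} and Lemma \ref{lem:57free} give $|\mu-1|\lesssim\delta$. So the third alternative never occurs, and $\tau$ is continuous in $(a_*,y_*)$ by \eqref{eq:transverse}. Consider the continuous map
\[
[-\delta,\delta]\times[-t_*,t_*]^3\ni(a_*,y_*)\mapsto(a(\tau),y(\tau))\in\R^4 .
\]
Since $|y(\tau)-y_*|\leq t_*/2$, each component has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem the map has a zero. There $\tau=0$ and $y(0)=0$, and we take $t_0=0$.

Apply Proposition \ref{prop:scaling} on $[t,t_*]$ to the localisation with $T=t/2$ and $g^T=g_n1_{u>t/4}$. This gives
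\[
|\mu(t)-1|\lesssim\norm{g1_{u>t/4}}_2+\norm{g1_{u>t/4}}_\flat+e^{-ct/2}\to0 .
\]

\emph{Case b).} Fix $y_*=0$. Consider the two sets of $a_*$ for which $\tau>0$, $|\mu(\tau)-1|<\eta$ and $a(\tau)=\pm\delta$. They are disjoint, are open by \eqref{eq:transverse}, and contain $\pm\delta$ respectively. By connectedness, we can choose $a_*$ in neither. Then $\tau=0$ or $|\mu(\tau)-1|=\eta$.

In Corollary \ref{cor:dyadic} we have $\hat\mu(u)=1+\frac2{\sqrt3}F_0(\min(u,n))$ for $u>T_0$. Let $t_0$ be large and $n\geq t_0$. By \eqref{eq:criterion}, the corollary improves the bootstrap assumption $|y|\leq1$. Hence
\[
|\mu(t)-1|+|y(t)|=o(1)\qquad\text{for }\max(t_0,2\tau)\leq t\leq t_*,
\]
where $o(1)\to0$ as $t\to\infty$, uniformly in $n$.

Suppose that $\tau\geq t_0$. Then $|y(t)|\leq t/4$ on $[\tau,t_*]$, and \eqref{eq:localised} with $T=\tau$ gives
\[
\norm{\dot\mu}_{L^2(\tau+s,t_*)}\lesssim\norm{g1_{u>\tau/2}}_2+\delta e^{-cs}.
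\]
Using Cauchy--Schwarz on dyadic ranges of $s$, we see that the variation of $\mu$ on $[\tau,\min(2\tau,t_*)]$ is $O(\tau^{1/2}\norm{g1_{u>\tau/2}}_2+\delta)=o(1)+O(\delta)$. This contradicts $|\mu(\tau)-1|=\eta$. Hence $\tau<t_0$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of existence in Theorems \ref{thm:main} and \ref{thm:sharp}b)]
By Arzel\`a--Ascoli, along a subsequence the paths from Lemma \ref{lem:shooting} converge locally uniformly, $\vec\phi_n(t)\rightharpoonup\vec\phi(t)$ for every $t$, and $\phi_n\to\phi$ in $C_tL^5_{\mathrm{loc}}$. The limit solves \eqref{eq:main} and \eqref{eq:modulation} in distributions, and $w\in L^5L^{10}$. So it is a solution.

The bound \eqref{eq:tight} with $g^T=g_n1_{u>T/2}$ passes to the weak limit. Letting first $t$ and then $T$ tend to infinity shows that $g_t\to g$ in $L^2$. Lemma \ref{lem:momentum}, applied to the localisations, gives $\ell\to0$. By Lemma \ref{lem:shooting}, $\mu\to1$, and $y\to0$ in case b). Free waves tend to $0$ in $L^6$, so $\alpha_j[w]\to0$ and $\dot y\to0$. Thus $\phi$ is a scattering solution for the truncated data. To restore the data on $u\leq T_0$, apply Lemma \ref{lem:glue} on a sufficiently late half-line.

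If $F$ is radial and has a limit, subtract the limit and take $y_*=0$ in case a). By symmetry $\ell=y=0$, so only $a_*$ has to be chosen, and the resulting solution is radial.

Finally, under \eqref{eq:conormaldata} the weighted energy is finite, and $F_0,F_1$ belong to $H^1$ as functions of $\log u>0$. So they tend to $0$, and $F_0F_1'$ is integrable. Therefore case b) applies.
\end{proof}

\subsection{Necessary conditions}

\begin{lemma}\label{lem:allmodulated}
Let $\phi$ be a scattering solution with data $F$ and centre $\bar y$, and let $T_0$ be large. Then there is a modulated solution of size $\delta$ on some $[t_0,\infty)$, with final data $g=-\frac1{2\pi}1_{u>T_0}\partial_uF$, that equals $\phi$ in $\cC_{T_0}$. It satisfies $(\mu,\ell,y-\bar y)\to(1,0,0)$. If $\phi$ is radial and $\bar y=0$, then the modulated solution is radial and $\ell=y=0$.
\end{lemma}

\begin{proof}
On $r\geq t_0-T_0$, the data $\vec\phi(t_0)$ agree with data of the form $\vec v_F(t_0)+o_\cH(1)$ as $t_0\to\infty$. By the small data theory and finite speed of propagation, $\phi$ is small in $L^5L^{10}$ on $\{t\geq t_0\}\setminus\cC_{T_0}$. By Lemma \ref{lem:glue}, we may therefore assume that $v_F=\sU g$ with $\norm g_2\leq\delta$. After increasing $t_0$, we have $\norm{\vec\phi-\vec W(\cdot-\bar y)}_\cH\lesssim\delta$ for $t\geq t_0$.

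Solve \eqref{eq:modulation} backwards from $(1,0,\bar y(t_*))$ at a finite time $t_*$. Suppose that the solution is modulated on $[t,t_*]$, and let $A=\norm{\vec w}_{\cX[t,t_*]}$. Then $\vec Q-\vec W(\cdot-\bar y)=O(\delta+A)$ in $\cH$, so
\[
|\mu-1|+|\ell|+|y-\bar y|\lesssim\delta+A .
\]
At $p=(1,0)$, the functional $a_-$ vanishes on the tangent space of the soliton family. Hence $|a|\lesssim\delta+A^2$, and Lemma \ref{lem:apriori} gives $A\lesssim\delta$. By continuity, these bounds hold on all of $[t_0,t_*]$.

Let $t_*\to\infty$ along a sequence for which the paths converge locally uniformly. The bounds on $w$ in $LE$ and $L^5L^{10}$ pass to the limit. So $\norm{\vec w}_{\cX[t_0,\infty)}\lesssim\delta$ by Lemma \ref{lem:basic}b), and $g_\infty$ exists. Then
\[
\vec Q-\vec W(\cdot-\bar y)+\overrightarrow{\sU(g_\infty-g)}\to0\quad\text{in }\cH .
\]
The Cauchy data of a free wave tend weakly to $0$, even after arbitrary translations. Translating by $\bar y(t)$, we conclude that $(\mu,\ell,y-\bar y)\to(1,0,0)$, and then that $g_\infty=g$. Every step preserves radial symmetry.
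\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}b)]
Apply Corollary \ref{cor:dyadic} to the solution from Lemma \ref{lem:allmodulated}. It shows that $F_0(\infty)$ exists. Since $y\to0$, it also shows that $\int^\infty\hat\mu F_1'\,du$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
a) Take the solution from Lemma \ref{lem:allmodulated}, and apply Proposition \ref{prop:scaling} on $[t,t']$ to its localisation with $T=t/2$ and $g^T=g1_{u>t/4}$. The size tends to $0$ as $t\to\infty$, while $\norm{g^T}_\flat$ stays bounded. By Lemma \ref{lem:57free} and $\mu\to1$, we get $\iint_\cD g\to0$, uniformly in $t'\geq t$. This is the Cauchy criterion for the claimed limit. Passing between the centre and the path changes the integral by $o(1)$.

b) By a), it is enough to show that $F$ is bounded on $u>0$. Take the radial solution from Lemma \ref{lem:allmodulated}, with $t_0\geq1$. Replace $F$ by the primitive of $-2\pi g$ that vanishes for $u\leq T_0$. The function $g^*$ is independent of $\omega$, so
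\[
|w|\leq\frac{2\pi}r\int_{t-r}^{t+r}g^*\,du\lesssim\min\big(\mathcal Mg^*(t),\delta r^{-1/2}\big),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal function. Consequently
\[
\int\!\!\int w^4\,dr\,dt\lesssim\delta^2\int(\mathcal Mg^*)^2\,dt\lesssim\delta^4 .
\]
For $L\geq1$, let $\rho(s)=1+(s/L)^{1/2}$ and
\[
M=\sup_{u\geq0}\frac{|F(u)|}{\rho(u)},\qquad \Phi=\sup_{t\geq t_0,\,r>0}\frac{r|w|}{\rho(t+r)},\qquad H(s)=\int\!\!\int_{t\geq t_0,\ |t-r|<s}r|w|^5\,dr\,dt .
\]
Both $M$ and $\Phi$ are finite, since $|F(u)|\lesssim\delta u^{1/2}$ and $r|w|\lesssim\delta r^{1/2}$. Splitting the integral at $r=s$ gives
\[
H(s)\lesssim\Phi\Big(\delta^4\rho(3s)+s\int_s^\infty\rho(3r)\delta^4r^{-2}\,dr\Big)\lesssim\delta^4\Phi\rho(s).
\]
For radial $f$, the quantity $2r\cA f(t,r)$ is the integral of $r'f(t',r')$ over $\{t-r<t'-r'<t+r<t'+r'\}$. Therefore
\[
r\cA(|w|^5)\leq H(t+r),\qquad \int_{t_0}^{t_1}\cA(|w|^5)\,dt\leq H(t_1+r).
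\]
The first bound and \eqref{eq:pointwise} give $\Phi\lesssim M+1+\delta^4\Phi$, so $\Phi\lesssim M+1$. The second gives $\mathfrak Q\lesssim\delta^4\Phi\rho(t_1)$. As $\ell=0$, Proposition \ref{prop:scaling} yields
\[
|F(t_1)-F(t_0)|\lesssim1+\delta^4(M+1)\rho(t_1).
\]
Hence $M\lesssim1+\sup_{u\leq t_0}|F|$, uniformly in $L$. Let $L\to\infty$.
\end{proof}

\section{Conormality}\label{sec:conormal}

We complete the proof of Theorem \ref{thm:main}c). Let $\phi$ be a scattering solution with centre $0$. By Lemma \ref{lem:allmodulated}, we may assume that it is modulated, with $\mathbf p:=(\mu,\ell,y)\to(1,0,0)$. Constants in this section may depend on $q$ and $N$.

Choose a nonincreasing function $\sigma(T)\geq T^{-1/2}$ that tends to $0$ and dominates two quantities: $\sup_{t\geq T}|\mathbf p-(1,0,0)|$, and the square root of the sum in \eqref{eq:conormaldata} restricted to $u>T/4$. For large $T$, put
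\[
\epsilon=\sigma(T)T^{-q-1/2},\qquad \partial=T\partial_t .
\]
Since $q\geq0$, we have $T\epsilon^2\leq1$. Apply Corollary \ref{cor:localise} with $g^T=\chi(u/T)g$, where $\chi$ is a smooth cutoff equal to $0$ below $1/4$ and to $1$ above $1/2$. Then $\norm{(T\partial_u)^kg^T}_2\lesssim\epsilon$ for $k\leq N-1$. Below, $w$ and $\psi$ refer to $\phi^T$, which equals $\phi$ in $\cC_{T/2}$.

\subsection{Time derivatives}

\begin{lemma}\label{lem:timederivatives}
Let $X_k(t)=\norm{\partial^k\vec w}_{\cX[t,\infty)}+\norm{\partial^k\dot{\mathbf p}}_{L^2(t,\infty)}$. Then $X_k((2k+2)T)\lesssim\epsilon$ for $0\leq k\leq N-1$.
\end{lemma}

\begin{proof}
Note that $\dot y=\ell-\dot\ell$ by \eqref{eq:modulation}. Apply \eqref{eq:localised} and \eqref{eq:ellL2} to the localisation at $2^jT$. This gives
\begin{equation}\label{eq:pdyadic}
\norm{\dot{\mathbf p}}_{L^2(2^{j+1}T,\,2^{j+2}T)}\lesssim2^{-j(q+1/2)}\epsilon,\qquad j\geq0 .
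\end{equation}
Together with \eqref{eq:localised}, this proves the case $k=0$.

Let $k\geq1$ and $t\geq2kT$, and assume the lemma at lower orders. In the following argument, the last derivative $\partial$ is to be read as a forward difference quotient. Then $X_k$ is finite, and all bounds are uniform in the step size. Set $E=\epsilon+(\epsilon X_k)^{1/2}+\epsilon X_k$, with all norms taken on $[t,\infty)$. The one dimensional Sobolev inequality gives
\begin{equation}\label{eq:pinfty}
\norm{\partial^j\mathbf p}_{L^\infty}^2\leq2TX_{j-1}X_j,\qquad1\leq j\leq k .
\end{equation}
The right side is $O(1)$ for $j<k$, and $O(X_k/\epsilon)$ for $j=k$.

Apply $\partial^k$ to the equation for $\vec w$. Then $\vec e=\partial^k\vec w$ solves \eqref{eq:linear} with final data $(T\partial_u)^kg^T$. The source consists of $(0,\partial^k\cN)$ and of the linear terms in which at least one derivative falls on $\mathbf p$. By \eqref{eq:pinfty} and Lemma \ref{lem:basic}, $\norm{\vec r}_\cY\lesssim E$. In the same way, \eqref{eq:modulation} and the bilinear expression for $\Pi_1$ in $(\vec Q,\vec w)$ give
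\[
\norm{\partial^k(\dot\mu,\dot\ell,\Pi_1)}_{L^2}\lesssim\norm{\vec e}_\cX+E .
\]

To estimate $\partial^k\ell$, we use \eqref{eq:Pi}. As in Lemma \ref{lem:momentum}, the Leibniz rule gives $\operatorname{Var}\partial^jP(\vec w)\lesssim\sum_{i\leq j}X_iX_{j-i}$. The case $j=k-1$ shows that $\norm{\partial^k\Pi}_{L^1}\lesssim T\epsilon^2\leq1$. The case $j=k$ then shows that $\norm{\partial^k\Pi}_{L^\infty}\lesssim\epsilon(\epsilon+X_k)$. Hence $\norm{\partial^k\Pi}_{L^2}\lesssim E$. By \eqref{eq:mass} and the induction hypothesis, $\norm{\partial^k\ell}_{L^2}\lesssim\norm{\vec e}_\cX+E$.

Proposition \ref{prop:linear} now yields, for $t'\geq t$,
\begin{equation}\label{eq:Xk}
X_k(t')\lesssim E(t)+e^{-\kappa(t'-t)/2}|a_-[\vec e\,](t)| .
\end{equation}
By the definition of $\cX$, the $L^1$ norm of $a_-[\partial_t\partial^{k-1}\vec w]$ on a unit interval is $O(X_{k-1})$. So $|a_-[\vec e\,](t)|\lesssim T\epsilon$ for some $t\in[2kT,2kT+1]$. For this $t$, \eqref{eq:Xk} with $t'=t$ gives $X_k(t)\lesssim T\epsilon$. For a large fixed $L$ and all $s\geq t$, \eqref{eq:Xk} also gives $X_k(s+L)\leq C\epsilon+\frac12X_k(s)$. Iterating over a time interval of length $T$ completes the induction.
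\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[End of the proof of Theorem \ref{thm:main}c)]
Write $\gamma=T^{1/2}\epsilon=\sigma(T)T^{-q}$, and let $t\geq2NT$.

\emph{Step 1: near the soliton.} We have $|\mathbf p-(1,0,0)|\lesssim\gamma$. This follows from \eqref{eq:pdyadic} if $q>0$, and from the choice of $\sigma$ if $q=0$. By \eqref{eq:pinfty}, $|\partial^k\mathbf p|\lesssim\gamma$ for $1\leq k\leq N-1$. Since $\vec\psi=\vec Q-\vec W+\vec w$, Lemma \ref{lem:timederivatives} gives
\[
\norm{\partial^k\vec\psi(t)}_\cH\lesssim\gamma\quad(k\leq N-1),\qquad \norm{\partial^k\psi(t)}_{L^\infty}\lesssim\gamma\quad(k\leq N-2).
\]
For the second bound we used the $L^\infty_xL^2_t$ estimate of Lemma \ref{lem:basic}a) for the constant path, and Sobolev's inequality in $t$.

Let $f(\psi)=(W+\psi)^5-W^5$, so that $\Delta\psi=\partial_t^2\psi-f(\psi)$. Interior elliptic regularity and induction on $j$ bound $\partial^k\psi(t)$ in $H^j_{\mathrm{loc}}$ by $O(\gamma)$ whenever $j\geq1$ and $j+k\leq N$. Hence, for every $R$,
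\begin{equation}\label{eq:interior}
|\partial^k\nabla^j\psi|\lesssim_R\gamma\qquad\text{for }r\leq2R,\quad j+k\leq N-2 .
\end{equation}

\emph{Step 2: the free wave.} On the cone $\cC=\cC_{2NT}$, define
\[
\norm h_*=\sum_{j+k+|\beta|\leq N-3}\norm{\jp r\,\partial^kS^j\Omega^\beta h}_{L^\infty(\cC)} .
\]
Let $\hat x=x/r$, and let $F^\circ(u,s)$ be the mean of $F(u,\cdot)$ over the circle $\omega\cdot\hat x=s$. Integration by parts in $s$ gives
\begin{equation}\label{eq:rv}
rv_F=F(t-r,\hat x)-F(t+r,-\hat x)-\int_{-1}^1(\partial_sF^\circ)(t-rs,s)\,ds .
\end{equation}
Here $|\partial_sF^\circ|\lesssim(1-s^2)^{-1/2}\sup_\omega|\Omega F|$. For $r\leq1$ we use instead $|v_F|\lesssim\sup_{u>T}|\partial_uF|$.

The fields $\partial$, $S$ and $\Omega$ act on the data as $T\partial_u$, $u\partial_u-1$ and $\Omega$. By Sobolev's inequality in the three variables $(\log u,\omega)$, up to $N-2$ such derivatives of $F$ are $O(\gamma)$ on $u>T$. Therefore $\norm{v_F}_*\lesssim\gamma$.

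\emph{Step 3: away from the soliton.} Let $\chi_R$ be a smooth radial cutoff at scale $R$, equal to $1$ for $r\leq R$ and to $0$ for $r\geq2R$. By Lemma \ref{lem:57} and $W=\cA(W^5)$, we have on $\cC$
\begin{equation}\label{eq:exterior}
\psi=\psi_0+\cA\big((1-\chi_R)f(\psi)\big),\qquad \psi_0=v_F+\cA\big(\chi_Rf(\psi)\big).
\end{equation}
The operator $\cA$ maps $\jp r^{-4}L^\infty(\cC)$ to $\jp r^{-1}L^\infty(\cC)$. It commutes with $\partial$ and $\Omega$, and $S\cA=\cA(S+2)$. Using \eqref{eq:interior} at all scales $2^iT$, we get $\norm{\psi_0}_*\lesssim_R\gamma$.

Regard $\psi_0$ as given. On the unit ball of $\norm\cdot_*$, the right side of the equation for $\psi$ in \eqref{eq:exterior} has Lipschitz constant $O(R^{-1})$. Taking first $R$ and then $T$ large, we obtain a solution $\tilde\psi$ with $\norm{\tilde\psi}_*\lesssim\gamma$. Both $\psi$ and $\tilde\psi$ are bounded, and
\[
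\norm{\psi-\tilde\psi}_{L^\infty(\cC)}\lesssim\big(R^{-2}+\norm{\cA(w^4)}_{L^\infty(\cC)}\big)\norm{\psi-\tilde\psi}_{L^\infty(\cC)} .
\]
To estimate $\cA(w^4)(t,x)$, let $h(x')=\sU g^*(t+|x'|,x+x')$, with $g^*$ from Lemma \ref{lem:basic}a) on $[2NT,\infty)$. The energy flux through this light cone gives $\norm{\nabla h}_{L^2}\lesssim\epsilon$. By the inequalities of Hardy and Sobolev,
\[
\cA(w^4)(t,x)\lesssim\int\frac{h^4}{|x'|}\,dx'\leq\Big\lVert\frac h{|x'|}\Big\rVert_{L^2}\norm h_{L^6}^3\lesssim\epsilon^4 .
\]
Hence $\psi=\tilde\psi$. Taking $T$ comparable to $u$ proves \eqref{eq:conormal}.

Finally, let $r\to\infty$ with $u$ and $\hat x$ fixed. By \eqref{eq:rv} and dominated convergence, $rv_F\to F(u,\hat x)$. The source satisfies $|f(\psi)|\leq o(1)\jp r^{-5}$, and for each fixed $x'$ the retarded time of $(t+|x-x'|,x')$ tends to infinity. Dominated convergence on $|x'|\leq r/2$, and a direct estimate on the complement, give $r\cA f(\psi)\to0$. Thus $r\psi\to F$.
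\end{proof}

\end{document}
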